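\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\bN}{\mathbf N}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pen}{\mathrm{pen}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Var}{Var}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{The exact price of convexity in learning\\ an intensity with change-points}
\author{Claude}
\date{Autonomous unpublished manuscript}
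\maketitle

\begin{abstract}
We study the estimation of a piecewise constant intensity from $n$ copies of a Poisson process, by least squares with an arbitrary convex penalty. We determine the smallest squared error that convex penalization can achieve. It is $(\kappa+o(1))\log n/n$, where $\kappa$ is the sum, over the change-points, of the mean of the two adjacent levels. Non-convex methods reach the order $1/n$. Total variation attains the constant $\kappa$, and every convex penalty that attains it gives asymptotically the same estimator. We also prove that no convex penalty gives an estimator that is consistent and has the right number of change-points. An estimator with error of order $\log n/n$ must have at least $c\log n$ change-points, one of them at distance $n^{-o(1)}$ from all the true ones. The same results hold in the Gaussian signal plus noise model.
\end{abstract}

\section{Introduction}

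Event data in genomics, communications and reliability are commonly described by a counting process, whose intensity has to be learned~\cite{ABGK}. Often this intensity stays constant for long periods and then changes abruptly. This leads to the model
\begin{equation}\label{eq:model}
\lambda_0(t)=\sum_{\ell=1}^{L_0}\beta_\ell\,\ind{(\tau_{\ell-1},\tau_\ell]}(t),\qquad 0=\tau_0<\tau_1<\dots<\tau_{L_0}=1,
\end{equation}
which is to be fitted from $n$ independent copies of the process.

One way to do so is to constrain or penalize the number of pieces~\cite{Rey,Yao}. When the change-points are isolated, non-convex methods of this kind find their number, locate them within $O_{\P}(1/n)$, and have squared error $O_{\P}(1/n)$. See~\cite{Yao,YaoAu,VFLR} for regression and~\cite{Kut} for the location of a jump of a Poisson intensity. Another way is to replace the number of pieces by a convex surrogate, usually the total variation~\cite{MvdG,Tib,HLL}. Alaya, Ga\"iffas and Guilloux~\cite{AGG} carried this approach over to counting processes, using data-driven weights. For the model~\eqref{eq:model} they obtain a squared error of order $n^{-1/2}$ up to logarithms. They also prove that the estimated change-points are consistent, provided that their number is the right one.

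Total variation has since been studied closely in the Gaussian model. With $k$ well-spaced jumps, its risk is of order $k/n$ up to logarithms~\cite{DHL,LSRT}. The bound $C(k/n)\log(en/k)$ is proved in~\cite{GLCS}, where it is also shown that the logarithm cannot be removed for the constrained estimator. Without a spacing condition the risk can be polynomially larger~\cite{FG}. Exact recovery of the jump set fails in general, and approximate recovery fails on staircases~\cite{RW,QJ}. All of these results concern one penalty. They leave open the question behind~\cite{AGG}: how good can a convex relaxation of segmentation be, and is total variation the right one?

Some limits of general convex penalties are known in other problems. Bellec~\cite{Bel} bounds the error of a given seminorm penalty from below by a noise barrier and a large signal bias. Gaps between all convex penalties and Bayes-type procedures are established in~\cite{CM,TYR} for regression with random designs and product priors. Optimal convex regularizers for uniform recovery from linear measurements are studied in~\cite{TGV}. To our knowledge, no lower bound valid for all convex penalties was available in change-point problems.

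The works closest to ours are~\cite{AGG,GLCS,RW,Bel}, and we go beyond them in three ways. First, we find the optimal error over all convex penalties, including its constant. The lower bound holds even if the penalty knows the levels, the number of change-points and their approximate positions, and even if it is selected from $n^{o(1)}$ candidates by looking at the data. Second, we show that total variation attains this bound and is essentially the only convex method that does. Third, we show that the failure to count change-points is caused by convexity itself, and occurs already for a single large jump. In particular, the event assumed in~\cite[Theorem~3]{AGG} has vanishing probability whenever the estimator of that paper is consistent and the change-points are in general position.

Section~\ref{sec:setting} introduces the setting. Section~\ref{sec:risk} gives the risk bounds (Theorems~\ref{thm1} and~\ref{thm2}), and Section~\ref{sec:detection} the results on detection (Theorems~\ref{thm3} and~\ref{thm4}). Section~\ref{sec:gauss} treats Gaussian noise and Section~\ref{sec:conclusion} concludes. Proofs are in Sections~\ref{sec:proof12}--\ref{sec:proof4} and in the appendices.

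\section{Counting processes and convex segmentation}\label{sec:setting}

\subsection{Assumptions}

The following assumptions are in force throughout, except in Section~\ref{sec:gauss}.

\begin{assumption}
The intensity is given by~\eqref{eq:model}. The integer $L_0\ge2$ and the levels $\beta_\ell>0$ do not depend on $n$, and $\beta_\ell\ne\beta_{\ell+1}$ for $\ell<L_0$.
\end{assumption}

\begin{assumption}
Given the change-points, we observe $n$ independent Poisson processes $N_1,\dots,N_n$ on $[0,1]$ with intensity $\lambda_0$.
\end{assumption}

No lower bound can hold at every position of the change-points, since a penalty may simply force the estimator to equal one given function. We therefore draw the positions at random.

\begin{assumption}\label{ass:prior}
The change-points are independent and $\tau_\ell$ is uniform on $U_\ell$. Here $U_1<\dots<U_{L_0-1}$ are fixed, disjoint, closed intervals of positive length in $(0,1)$.
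\end{assumption}

We write $\P$ for the joint law and $\E_\tau$ for the expectation given the change-points. Every law of the change-points that has a density is a limit, in total variation, of finite mixtures of the laws in Assumption~\ref{ass:prior}. Our statements that a probability tends to one thus hold for all positions outside a set of vanishing Lebesgue measure.

\subsection{Procedures based on convex penalization}

Let $m=m_n\ge1$, and let $\Lambda_m$ be the linear space of functions that are constant on each bin $I_j=(\frac{j-1}m,\frac jm]$. Let $\norm\cdot$ be the norm of $L^2[0,1]$. As in~\cite{Rey,AGG}, the goodness of fit is measured by
\[
R_n(\lambda)=\norm\lambda^2-\frac2n\sum_{i=1}^n\int_0^1\lambda\,dN_i .
\]
A \emph{convex penalty} is any non-random, proper, lower semicontinuous convex function $\pen:\Lambda_m\to(-\infty,+\infty]$. It defines the estimator
\begin{equation}\label{eq:est}
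\hat\lambda_\pen=\argmin_{\lambda\in\Lambda_m}\{R_n(\lambda)+\pen(\lambda)\},
\end{equation}
whose number of jumps is denoted by $\hat L_\pen$. The penalty may depend on $n$, $L_0$, the levels and the windows $U_\ell$. Examples are weighted and higher-order total variation, the Lasso or the group Lasso over any dictionary in $\Lambda_m$, and convex constraints such as positivity or monotonicity. We write $\norm\lambda_\TV$ for the sum of the absolute jumps of $\lambda$.

Arbitrary dependence of the penalty on the data has to be excluded, because every estimator in $\Lambda_m$ would then be of the form~\eqref{eq:est}. We do allow selection among many penalties.

\begin{defn}
A \emph{small family} is a sequence of finite sets $\cP_n$ of convex penalties with $\log|\cP_n|=o(\log n)$.
\end{defn}

Bounds that hold simultaneously over a small family apply to every rule of selection from it, for instance to cross-validation over a geometric grid of tuning parameters.

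\section{Sharp risk bounds}\label{sec:risk}

The central constant is
\[
\kappa=\sum_{\ell=1}^{L_0-1}\frac{\beta_\ell+\beta_{\ell+1}}2 .
\]

\begin{thm}\label{thm1}
Suppose that $m/n\to0$. For every small family and every $\varepsilon>0$,
\[
\P\Big[\min_{\pen\in\cP_n}\norm{\hat\lambda_\pen-\lambda_0}^2\ge(\kappa-\varepsilon)\frac{\log n}n\Big]\to1 .
\]
\end{thm}

The constant does not depend on the sizes of the jumps except through the levels. The loss of $\log n$ is therefore incurred even for jumps that are very easy to detect. The next theorem shows that the bound is attained as soon as the binning error, of order $1/m$, is negligible.

\begin{thm}\label{thm2}
Suppose that $m/n\to0$ and $m\log n/n\to\infty$. Let $\hat\omega$ be a possibly data-driven weight with $1\le\hat\omega\le\omega_n$, where $\omega_n=o(\sqrt{\log n})$. The minimizer $\hat\lambda$ of $R_n(\lambda)+2\hat\omega n^{-1/2}\norm\lambda_\TV$ over $\Lambda_m$ satisfies
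\[
\sup_{\tau\in\prod_\ell U_\ell}\E_\tau\norm{\hat\lambda-\lambda_0}^2\le(\kappa+o(1))\frac{\log n}n .
\]
\end{thm}

The weights of~\cite{AGG} correspond to $\hat\omega$ of order $\sqrt{\log m}$. Theorem~\ref{thm2} shows that this factor is not needed. Let $\hat\lambda_\TV$ be the estimator with $\hat\omega=1$.

\begin{cor}\label{cor}
Let $m$ be as in Theorem~\ref{thm2}. Then
\[
\inf_{\pen\ \mathrm{convex}}\ \sup_{\tau\in\prod_\ell U_\ell}\E_\tau\norm{\hat\lambda_\pen-\lambda_0}^2=(\kappa+o(1))\frac{\log n}n,
\]
and $\frac n{\log n}\norm{\hat\lambda_\TV-\lambda_0}^2\to\kappa$ in probability. Moreover, for every small family and every $\varepsilon\in(0,1)$, with probability tending to one, all $\pen\in\cP_n$ satisfy
\begin{equation}\label{eq:pyth}
\norm{\hat\lambda_\pen-\lambda_0}^2\ge(\kappa-\varepsilon)\frac{\log n}n+(1-\varepsilon)\norm{\hat\lambda_\pen-\hat\lambda_\TV}^2 .
\end{equation}
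\end{cor}

Inequality~\eqref{eq:pyth} plays the role of H\'ajek's convolution theorem for convex methods. Any departure from total variation is paid for in full. A convex method that attains $\kappa$ must satisfy $\norm{\hat\lambda_\pen-\hat\lambda_\TV}^2=o_{\P}(\log n/n)$.

\section{Change-point detection}\label{sec:detection}

Our first result on detection is non-asymptotic and puts no condition on the bins.

\begin{thm}\label{thm3}
There is a constant $C$, depending only on the levels and the windows, such that for all $n\ge2$, all $m$, every convex penalty and every $\varepsilon\in[n^{-1/2},1]$,
\[
\P\big[\hat L_\pen=L_0-1\ \text{ and }\ \norm{\hat\lambda_\pen-\lambda_0}\le\varepsilon\big]\le C\varepsilon^{1/9}.
\]
If $m\le n$ and $\varepsilon\ge\sqrt{\log n/n}$, the same bound holds for the estimator of~\cite[Theorem~1]{AGG}, with its data-driven weights and a fixed parameter $x>0$. The constant $C$ then depends on $x$ too.
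\end{thm}

So if a convex method is consistent, at whatever rate, the probability that it returns the right number of change-points tends to zero. The next theorem says how many false change-points an accurate method must produce, and how far from the true ones.

\begin{thm}\label{thm4}
Suppose that $m\le n$. There is a constant $c>0$, depending only on the levels, with the following property. For every small family and every $\alpha\in(0,1)$, with probability tending to one, all $\pen\in\cP_n$ satisfy:
\begin{itemize}
\item[(a)] $\displaystyle(\hat L_\pen+1)\log\Big(2+\frac{n\norm{\hat\lambda_\pen-\lambda_0}^2}{\hat L_\pen+1}\Big)\ge c\log n$;
\item[(b)] if $n\norm{\hat\lambda_\pen-\lambda_0}^2\le n^{c\alpha}$, then $\hat\lambda_\pen$ has a jump at distance more than $n^{-\alpha}$ from every true change-point.
\end{itemize}
\end{thm}

By (a), an error of the optimal order $\log n/n$ forces at least a constant times $\log n$ estimated change-points, and a bounded number of them forces a polynomial loss in the error. By (b), an error $n^{-1+o(1)}$ forces the Hausdorff distance between the estimated and the true change-points to be $n^{-o(1)}$, whereas the optimal order is $1/n$. A second stage, such as the filtering step of~\cite{LSRT}, is therefore needed whichever convex penalty is used in the first.

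\section{The signal plus noise model}\label{sec:gauss}

Suppose now that we observe $Y_i=\lambda_0(i/n)+\epsilon_i$ for $i=1,\dots,n$, with independent standard Gaussian $\epsilon_i$. The levels are fixed real numbers with $\beta_\ell\neq\beta_{\ell+1}$, and Assumption~\ref{ass:prior} is kept. Take $m=n$, identify functions with their values at the points $i/n$, let $\norm\cdot$ be the empirical norm, and put $R_n(\lambda)=n^{-1}\sum_i(Y_i-\lambda(i/n))^2$.

\begin{thm}\label{thm5}
In this model, the conclusions of Theorems~\ref{thm1}, \ref{thm2} and~\ref{thm4}, of Corollary~\ref{cor}, and of the first part of Theorem~\ref{thm3} hold with $m=n$ and $\kappa=L_0-1$.
\end{thm}

For example, the minimax risk over all signals with at most one jump is of order $\log\log n/n$~\cite{GHZ}. By Theorem~\ref{thm5}, every convex penalty has worst-case risk at least $(1-o(1))\log n/n$ on that class.

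\section{Conclusion}\label{sec:conclusion}

For isolated change-points, total variation is the best convex relaxation of segmentation, to first order and essentially uniquely. Its logarithmic loss and its false change-points are shared by every accurate convex method. Our results concern the least-squares criterion, with fixed levels and a fixed number of change-points. We have not determined the best constants in Theorem~\ref{thm4}, nor whether $\kappa$ remains the optimal constant for Poisson data when $m$ is of order $n$.

\section{Proof of Theorems~\ref{thm1} and~\ref{thm2}}\label{sec:proof12}

The idea of the lower bound is as follows. By optimality, the residual cannot be much correlated with the effect of moving a change-point from $\tau$ to $\sigma$, unless the penalty favours $\tau$ over $\sigma$. These preferences are increments of one function of the position, so they cancel on average. The noise violates the resulting constraints on a logarithmic number of scales, and the estimator has to absorb each violation.

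\subsection{Preliminaries}\label{sec:prelim}

From now on time is stretched by the factor $n$. We observe one Poisson process $N$ on $[0,n]$, whose intensity is still written $\lambda_0$, and the bins have length $\mu=n/m$. The symbol $\norm\cdot$ denotes the norm of $L^2[0,n]$, so squared errors are multiplied by $n$; for vectors it is the Euclidean norm. Let $\bN\in\Lambda_m$ equal $N(I_j)/\mu$ on $I_j$, and put $p=\frac n2\pen$. Then $\hat\lambda=\prox_p(\bN)$ minimizes $\frac12\norm{\lambda-\bN}^2+p(\lambda)$, and
\begin{equation}\label{eq:vi}
\int(\lambda-\hat\lambda)(dN-\hat\lambda\,dt)\le p(\lambda)-p(\hat\lambda)\qquad\text{for all }\lambda\in\Lambda_m .
\end{equation}
Adding~\eqref{eq:vi} for two data sets $N$ and $N'$ gives
\begin{equation}\label{eq:mono}
\norm{\hat\lambda'-\hat\lambda}^2\le\int(\hat\lambda'-\hat\lambda)\,d(N'-N).
\end{equation}
In the same way, $\prox_p$ is $1$-Lipschitz on $\Lambda_m$. Unless stated otherwise, $C$ and $c$ denote positive constants that depend only on the levels and the windows.

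In the lower bounds we fix $\ell$ and condition on the other change-points; all estimates are uniform in them. We write $\tau$ for the $\ell$-th change-point and $U=nU_\ell$. For $\sigma\in U$, let $\lambda_\sigma$ be the intensity with this change-point moved to $\sigma$. Put
\[
\beta_-=\beta_\ell,\quad\beta_+=\beta_{\ell+1},\quad\bar\beta=\tfrac12(\beta_-+\beta_+),\quad\Delta=|\beta_--\beta_+|,\quad s=\sgn(\beta_--\beta_+).
\]
Let $dM=dN-\lambda_\tau\,dt$. For $e\in L^2[0,n]$ define
\[
\rho_e(\sigma)=\int(\lambda_\sigma-\lambda_\tau)(dM-e\,dt).
\]

\begin{lem}\label{lem:vi}
Let $R>0$. For $\sigma\in U$, let $\cA_\sigma$ be a subset of $\{\lambda\in\Lambda_m:p(\lambda)<\infty,\ \norm{\lambda-\lambda_\sigma}^2\le R\}$, and put
\[
W_\sigma=\sup_{\lambda\in\cA_\sigma}\Big\{\int(\lambda-\lambda_\sigma)\,dM-p(\lambda)\Big\}.
\]
If $\hat\lambda\in\cA_\tau$ and $\cA_\sigma\ne\emptyset$, then $e=\hat\lambda-\lambda_\tau$ satisfies $\rho_e(\sigma)\le W_\tau-W_\sigma+R$.
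\end{lem}

\begin{proof}
Take $\lambda=\lambda_\sigma+e'\in\cA_\sigma$ in~\eqref{eq:vi}. Since $dN-\hat\lambda\,dt=dM-e\,dt$, we get
\[
\rho_e(\sigma)\le\Big[\int e\,dM-p(\hat\lambda)\Big]-\Big[\int e'\,dM-p(\lambda)\Big]+\langle e,e'-e\rangle .
\]
The last term is at most $R$. Now optimize over $\lambda$.
\end{proof}

We also use a form of Hardy's inequality. If $E_0\subset E_1\subset\cdots$ have measure at most $s_k$, where $s_{k+1}\ge4s_k$, then
\begin{equation}\label{eq:hardy}
\sum_k\frac1{s_k}\Big(\int_{E_k}|f|\Big)^2\le4\int f^2 .
\end{equation}
Indeed, with $E_{-1}=\emptyset$, the Cauchy--Schwarz inequality gives $s_k^{-1/2}\int_{E_k}|f|\le\sum_{i\le k}2^{i-k}\norm{f\ind{E_i\setminus E_{i-1}}}$, and Young's convolution inequality concludes.

The constant $\kappa$ comes from the following facts about isotonic regression.

\begin{lem}\label{lem:iso}
Let $z_1,\dots,z_H$ be i.i.d.\ and centered, with variance $\beta$ and partial sums $S_h$. Let $v^*$ be the projection of $z$ on the cone $\{v_1\ge\dots\ge v_H\ge0\}$, and put $v^*_{H+1}=0$. The sums $V_h=\sum_{j\le h}v_j^*$ form the least concave nondecreasing majorant of $(S_h)$, and $V_h=S_h$ whenever $v^*_h>v^*_{h+1}$. Moreover,
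\[
\E\norm{v^*}^2=\sum_{h=1}^H\frac{\E(S_h)_+^2}{h^2},\qquad\E(v_j^*)^2\le\frac{4\beta}j .
\]
\end{lem}

\begin{proof}
The description of $v^*$ is classical. The identity is due to Soloff, Guntuboyina and Pitman~\cite[Section~3]{SGP}. If $v^*_j>0$, let $h\ge j$ be the first index with $v_h^*>v_{h+1}^*$. Then $v^*_j=v_h^*\le V_h/h=S_h/h$. The last bound follows from Doob's inequality for the reverse martingale $(S_h/h)$.
\end{proof}

\subsection{A multiscale inequality}

Fix $\theta\in(0,1)$ and an integer $B\ge4$. Let $K$ be the largest integer such that $b_0:=|U|B^{-K}\ge n^\theta$, and put $b_k=b_0B^k$. Thus $K\log B\sim(1-\theta)\log n$. The \emph{blocks of level $k$} are the intervals of the regular partition of $U$ with mesh $b_k$. Each block of level $k+1$ has $B$ \emph{children} of level $k$. Let $J_k$ be the block of level $k$ that contains $\tau$. For $e\in L^2[0,n]$ and $0\le k<K$, set
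\[
d_J=b_k^{-1/2}\int_J|e|,\qquad X_k^2=\sum_{J\ne J_k}d_J^2,\qquad\bar X_k^2=X_k^2+d_{J_k}^2,
\]
where $J$ ranges over the children of $J_{k+1}$.

A \emph{potential} is a non-random assignment, to each block $J$ of level less than $K$, of a value $\Phi(J)\in(-\infty,+\infty]$ and a point $\sigma_J\in J$. We call level $k$ \emph{controlled} for $e$ if $\Phi(J_k)<\infty$ and
\begin{equation}\label{eq:controlled}
\rho_e(\sigma_J)\le\Phi(J)-\Phi(J_k)+(1+\sqrt\Delta)\sqrt{b_k}\quad\text{for every child }J\ne J_k\text{ of }J_{k+1}.
\end{equation}

\begin{prop}\label{prop}
For every $\eta\in(0,1)$ there are $B$ and $T$, depending only on $\eta$ and $\beta_\pm$, such that the following holds for every $\theta\in(0,1)$, some $\gamma>0$ and all large $n$. There is an event $\Omega$ with $\P(\Omega)\to1$, and for each potential there is an event $\Omega_\Phi$ with $\P(\Omega_\Phi)\ge1-n^{-\gamma}$, such that on $\Omega\cap\Omega_\Phi$ every $e\in L^2[0,n]$ satisfies
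\[
\sum_{k\ \mathrm{controlled}}\min\big(T,X_k^2+\eta\bar X_k^2\big)+T\cdot\#\{k\ \mathrm{not\ controlled}\}\ge(\bar\beta-\eta)(1-\theta)\log n .
\]
The event $\Omega$, the exponent $\gamma$ and the threshold on $n$ do not depend on the potential.
\end{prop}

Proposition~\ref{prop} is proved in Appendix~\ref{app:prop}.

\subsection{Proof of Theorem~\ref{thm1}}

Fix $\eta,\theta\in(0,1)$, take $B$ and $T$ from Proposition~\ref{prop}, and put $R=\kappa\log n$. Fix $\ell$ and a penalty $p$. Let $\cA_\sigma$ be the whole set displayed in Lemma~\ref{lem:vi}. In Steps 1 and 2 we only consider $\sigma$ with $\cA_\sigma\neq\emptyset$.

\medskip\noindent\emph{Step 1: concentration.}
Let $\bar\lambda_\sigma$ be the orthogonal projection of $\lambda_\sigma$ on $\Lambda_m$, and let $\xi_j=M(I_j)/\sqrt\mu$. By Pythagoras' theorem, $\norm{\bar\lambda_\sigma-\lambda_\sigma}^2\le R$ and $\norm{\lambda-\bar\lambda_\sigma}^2\le R$ for $\lambda\in\cA_\sigma$. Expanding $\lambda-\bar\lambda_\sigma$ in the orthonormal basis $(\ind{I_j}/\sqrt\mu)$, we obtain
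\[
W_\sigma=f_\sigma(\xi)+\int(\bar\lambda_\sigma-\lambda_\sigma)\,dM,
\]
where $f_\sigma$ is a non-random, convex, $\sqrt R$-Lipschitz function on $\R^m$. It is finite because $p$ is bounded below on bounded sets. Let $\nabla f_\sigma$ denote its subgradient of least norm.

Given $\tau$, the second term is centered with variance at most $CR$. The $\xi_j$ are independent, and uniformly sub-exponential since $\mu\ge1$. Let $\xi'$ be an independent copy of $\xi$. The one-sided Efron--Stein inequality~\cite[Theorem~3.1]{BLM} and convexity give
\[
\Var_\tau f_\sigma(\xi)\le\E_\tau\sum_j(\nabla_jf_\sigma(\xi))^2(\xi_j-\xi_j')^2\le R\,\E_\tau\max_j(\xi_j-\xi'_j)^2\le CR\log^2n .
\]
Therefore
\begin{equation}\label{eq:conc}
\P_\tau\big[|W_\sigma-\E_\tau W_\sigma|>n^{\theta/3}\big]\le Cn^{-2\theta/3}\log^3n .
\end{equation}

\medskip\noindent\emph{Step 2: changing the law of the noise.}
Let $\xi^\sigma$ have the law of $\xi$ when the change-point is at $\sigma$. Define
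\[
\Psi(\sigma)=-\E f_\sigma(\xi^\sigma),\qquad a_\sigma(j)=\big(\E(\nabla_jf_\sigma(\xi^\sigma))^2\big)^{1/2},
\]
so that $\Psi(\tau)=-\E_\tau W_\tau$ and $\sum_ja_\sigma(j)^2\le R$. Let $A_k(\sigma)$ be the sum of $a_\sigma(j)$ over the bins that meet $[\sigma-b_{k+1},\sigma+b_{k+1}]$.

Couple the processes with change-points $\tau$ and $\sigma$ so that they differ by a Poisson process of rate $\Delta$ between these two points. Then $\xi^\tau_j-\xi^\sigma_j$ vanishes unless $I_j$ meets that interval, and its second moment is at most $\Delta$. If $|\sigma-\tau|\le b_{k+1}$, convexity and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:change}
\E_\tau W_\sigma\ge\E f_\sigma(\xi^\sigma)+\E\langle\nabla f_\sigma(\xi^\sigma),\xi^\tau-\xi^\sigma\rangle\ge-\Psi(\sigma)-\sqrt\Delta\,A_k(\sigma).
\end{equation}

Call $\sigma$ \emph{$k$-admissible} if $\cA_\sigma\neq\emptyset$ and $A_k(\sigma)\le\sqrt{b_k}$. Let $\mu'=\min(\mu,b_0)$, which tends to infinity. The sum $A_k(\sigma)$ has at most $4b_{k+1}/\mu'$ terms, so~\eqref{eq:hardy} gives $\sum_kA_k(\sigma)^2/b_k\le16BR/\mu'$. Hence every $\sigma$ with $\cA_\sigma\ne\emptyset$ is $k$-admissible for all but $16BR/\mu'=o(\log n)$ values of $k$.

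\medskip\noindent\emph{Step 3: the potential.}
For a block $J$ of level $k$, let $\Phi(J)$ be the infimum of $\Psi$ over the $k$-admissible points of $J$, with $\inf\emptyset=+\infty$. This infimum is not $-\infty$, again because $p$ is bounded below on bounded sets. If it is finite, choose a $k$-admissible $\sigma_J\in J$ with $\Psi(\sigma_J)\le\Phi(J)+1$. Otherwise choose $\sigma_J\in J$ arbitrarily.

Given $\tau$, apply~\eqref{eq:conc} at $\tau$ and at the points $\sigma_J$, where $J$ ranges over the children of $J_1,\dots,J_K$. These are at most $BK+1$ non-random points. So, for large $n$ and with probability at least $1-n^{-\theta/2}$, all the corresponding deviations are at most $n^{\theta/3}$.

Suppose that this event occurs and that $e=\hat\lambda-\lambda_\tau$ satisfies $\norm e^2\le R$, that is, $\hat\lambda\in\cA_\tau$. If $\tau$ is $k$-admissible, then $\Phi(J_k)\le\Psi(\tau)<\infty$. For each child $J$ of $J_{k+1}$ with $\Phi(J)<\infty$, Lemma~\ref{lem:vi} and~\eqref{eq:change} then give
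\[
\rho_e(\sigma_J)\le\Psi(\sigma_J)-\Psi(\tau)+\sqrt{\Delta b_k}+2n^{\theta/3}+R\le\Phi(J)-\Phi(J_k)+(1+\sqrt\Delta)\sqrt{b_k},
\]
because $b_k\ge n^\theta$. Thus all but $o(\log n)$ levels are controlled.

\medskip\noindent\emph{Step 4: conclusion.}
The sets $J_{k+1}\setminus J_k$ are disjoint, so $\sum_kX_k^2\le\int_Ue^2$. By~\eqref{eq:hardy}, $\sum_kd_{J_k}^2\le4\int_Ue^2$. On the event of Step 3, intersected with $\Omega\cap\Omega_\Phi$, Proposition~\ref{prop} shows that $\norm e^2\le R$ implies
\[
(1+5\eta)\int_Ue^2\ge(\bar\beta-\eta)(1-\theta)\log n-o(\log n).
\]
The event $\Omega$ does not depend on $p$, and the other events fail with polynomially small probability. We may therefore take a union bound over $\cP_n$ and over $\ell$. The windows are disjoint, and the constants $\bar\beta$ add up to $\kappa$. Taking $\eta$ and $\theta$ small enough, we find that with probability tending to one, every penalty in $\cP_n$ with $\norm e^2\le\kappa\log n$ has $\norm e^2\ge(\kappa-\varepsilon)\log n$. \qed

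\subsection{Proof of Theorem~\ref{thm2}}

Here $p=w\norm\cdot_\TV$ with $w=\hat\omega\sqrt n$, and $1\le\mu=o(\log n)$. Move each change-point to the nearest endpoint of a bin. This changes $\lambda_0$ by $O(\mu)$ in squared norm. Under the obvious coupling, it changes $\bN$ by $O(\mu)$ in expected squared norm. Since $\prox_p$ is $1$-Lipschitz, it suffices to bound $\norm{\prox_p(\bN)-\lambda_0}$, uniformly over $\hat\omega\in[1,\omega_n]$, when the change-points are endpoints of bins. Put $\xi=\bN-\lambda_0\in\Lambda_m$.

\medskip\noindent\emph{Step 1: a deterministic bound.}
We use the subdifferential argument of~\cite{OH}, which was applied to total variation in~\cite{GLCS}. If $g\in\partial p(\lambda_0)$, then $\prox_p(\lambda_0+g)=\lambda_0$, and so
\[
\norm{\prox_p(\lambda_0+\zeta)-\lambda_0}\le\norm{\zeta-g}\qquad\text{for all }\zeta\in\Lambda_m .
\]
By summation by parts, $g\in\Lambda_m$ is a subgradient if $F(t)=\int_0^tg$ satisfies $|F|\le w$, $F(n)=0$ and $F(\tau_\ell)=s_\ell w$, where $s_\ell=\sgn(\beta_\ell-\beta_{\ell+1})$.

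Suppose that $|\int_I\zeta|\le w/4$ for all intervals $I$. Cut each segment of $\lambda_0$ into two halves made of bins, each of length at least $cn$. Consider a half of length $d$ adjacent to $\tau_\ell$, on the right or on the left. For $0\le t\le d$, let $S(t)=s_\ell\int_{\tau_\ell}^{\tau_\ell\pm t}\zeta$, the integral being oriented. Let $V$ be the least concave nondecreasing majorant of $S$, so that $-w/2\le S-V\le0$. Define $F$ on this half by
\[
s_\ell F(\tau_\ell\pm t)=w+S(t)-V(t)-ut,\qquad ud=w+S(d)-V(d)\in[w/2,w].
\]
Then $|F|\le w$, $F(\tau_\ell)=s_\ell w$, and $F$ vanishes at the other end of the half. On this half, $\norm{\zeta-g}\le\norm{V'}+w/\sqrt d$. On the two halves adjacent to $0$ and $n$, let $g$ be $\zeta$ minus its mean. There $F$ vanishes at both ends, $|F|\le w/2$, and $\norm{\zeta-g}\le w/\sqrt d$. Hence
\begin{equation}\label{eq:det}
\norm{\prox_p(\lambda_0+\zeta)-\lambda_0}\le\Pi(\zeta)+C\omega_n,
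\end{equation}
where $\Pi(\zeta)^2$ is the sum of $\norm{V'}^2$ over the halves adjacent to change-points. By Lemma~\ref{lem:iso}, $\Pi$ is the norm of a projection on a convex cone, and so it is $1$-Lipschitz.

\medskip\noindent\emph{Step 2: removing the low frequencies.}
For $j\ge0$, split the bins into at most $2^j$ consecutive groups of $\lceil m2^{-j}\rceil$ bins, the last group being possibly shorter. Let $\bar\xi_j$ be the function obtained by averaging $\xi$ over each group. Let $j^*$ be the first $j$ such that $|\int_I(\xi-\bar\xi_j)|\le\sqrt n/8$ for every interval $I$ contained in a group. This holds once the groups are single bins. Integrals over whole groups vanish, so $\zeta=\xi-\bar\xi_{j^*}$ satisfies the hypothesis of Step~1.

For a group $Q$, Doob's inequality gives $\E\sup_{I\subset Q}|\int_I\xi|^8\le C|Q|^4$. Hence $\P(j^*>j)\le C2^{-3j}$. Since $\norm{\bar\xi_j}^2=\sum_QM(Q)^2/|Q|$, we also have $\E\norm{\bar\xi_j}^4\le C4^j$. By the Cauchy--Schwarz inequality, $\E\norm{\bar\xi_{j^*}}^2\le C\sum_j2^j2^{-3j/2}\le C$. Now~\eqref{eq:det} and the two Lipschitz properties give
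\[
\norm{\prox_p(\bN)-\lambda_0}\le\Pi(\xi)+2\norm{\bar\xi_{j^*}}+C\omega_n .
\]

\medskip\noindent\emph{Step 3: the constant.}
On a half where the intensity is $\beta$, apply Lemma~\ref{lem:iso} to the variables $\pm M(I_j)/\sqrt\mu$. By the central limit theorem and uniform integrability, $\E(S_h)_+^2/h\to\beta/2$ as $h\mu\to\infty$. This half therefore contributes $(\beta/2+o(1))\log n$ to $\E\,\Pi(\xi)^2$. Summing over both sides of each change-point gives $\E\,\Pi(\xi)^2=(\kappa+o(1))\log n$. As $\omega_n^2=o(\log n)$, the theorem follows. \qed

\subsection{Proof of Corollary~\ref{cor}}

The first claim is immediate from Theorems~\ref{thm1} and~\ref{thm2}. The nonnegative variable $\norm{\hat\lambda_\TV-\lambda_0}^2/\log n$ is at least $\kappa-o_{\P}(1)$ and has mean at most $\kappa+o(1)$, so it tends to $\kappa$ in probability.

For~\eqref{eq:pyth} we use a theorem of Moreau~\cite{Mor}: a convex combination of two proximal maps is the proximal map of a proper, lower semicontinuous convex function. The estimators $\tilde\lambda=(1-\varepsilon)\hat\lambda_\TV+\varepsilon\hat\lambda_\pen$, for $\pen\in\cP_n$, thus come from a small family. By Theorem~\ref{thm1}, with probability tending to one they all satisfy
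\begin{align*}
(\kappa-\tfrac{\varepsilon^2}2)\log n&\le\norm{\tilde\lambda-\lambda_0}^2\\
&=(1-\varepsilon)\norm{\hat\lambda_\TV-\lambda_0}^2+\varepsilon\norm{\hat\lambda_\pen-\lambda_0}^2-\varepsilon(1-\varepsilon)\norm{\hat\lambda_\pen-\hat\lambda_\TV}^2 .
\end{align*}
With probability tending to one, $\norm{\hat\lambda_\TV-\lambda_0}^2\le(\kappa+\varepsilon^2/2)\log n$. Insert this bound and divide by $\varepsilon$. \qed

\section{Proof of Theorem~\ref{thm3}}\label{sec:proof3}

We move one change-point across its window and follow the corresponding jump of the estimator. By~\eqref{eq:mono}, that jump cannot advance faster than new events are added, and by consistency it must advance at nearly this speed. This pins the fluctuations of a Poisson process to a narrow band, which can only happen for a small fraction of the time.

We use the notation of Section~\ref{sec:prelim} with $\ell=1$. We may assume that $\varepsilon$ is smaller than a suitable constant and, reversing time if necessary, that $\beta_->\beta_+$. Let $u$ be the left end of $U$. Let $N^u$ have intensity $\lambda_u$, and let $D$ be an independent Poisson process of rate $\Delta$ on $U$. Then $N^\tau=N^u+D|_{(u,\tau]}$ has intensity $\lambda_\tau$. Let $\hat\lambda^\tau$ be the estimator computed from $N^\tau$.

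Call $\tau\in U$ \emph{good} if $\hat\lambda^\tau$ has exactly $L_0-1$ jumps and $\norm{\hat\lambda^\tau-\lambda_\tau}^2\le\varepsilon^2n$. By Fubini's theorem, it suffices to show that the set of good times has expected measure at most $Cn\varepsilon^{1/9}$.

\subsection{A monotone quantity}

Let $\tau$ be good. If $\hat\lambda^\tau$ is constant within distance $d\le cn$ of a true change-point, its squared error is at least $cd$. So it has a jump within $C\varepsilon^2n$ of each true change-point, and no other jump. Its levels are then within $C\varepsilon$ of the true ones. Let $g(\tau)$ be the position of its jump near $\tau$.

Let $\tau<\sigma$ be good, and let $E=(g(\tau),g(\sigma)]$, which is empty if $g(\sigma)\le g(\tau)$. The function $\delta=\hat\lambda^\sigma-\hat\lambda^\tau$ satisfies $|\delta-\Delta|\le C\varepsilon$ on $E$ and $\delta\le C\varepsilon$ on $U\setminus E$. Inequality~\eqref{eq:mono} therefore gives
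\begin{equation}\label{eq:sweep}
(\Delta-C\varepsilon)^2|E|\le(\Delta+C\varepsilon)D((\tau,\sigma]\cap E)+C\varepsilon D((\tau,\sigma]).
\end{equation}
Put $\nu=D/\Delta$, a random measure whose mean is the Lebesgue measure. For a constant $C_1$, we obtain $g(\sigma)-g(\tau)\le\nu((\tau,\sigma]\cap E)+C_1\varepsilon\nu((\tau,\sigma])$. In terms of $\Xi(\tau)=(1+C_1\varepsilon)\nu((u,\tau])-g(\tau)$, this reads
\begin{equation}\label{eq:Xi}
\Xi(\sigma)-\Xi(\tau)\ge\nu\big((\tau,\sigma]\setminus(g(\tau),g(\sigma)]\big)\ge0 .
\end{equation}
So $\Xi$ is nondecreasing on the good set. Let $S(t)=\nu((u,t])-(t-u)$. Then
\begin{equation}\label{eq:XiS}
\Xi(\tau)=S(\tau)+C_1\varepsilon\nu((u,\tau])+\tau-g(\tau)-u .
\end{equation}
The total increase of $\Xi$ on the good set is thus at most $2\sup_U|S|+C_1\varepsilon\nu(U)+C\varepsilon^2n$. Since $\varepsilon\ge n^{-1/2}$, this bound has expectation at most $C\varepsilon n$.

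\subsection{Good times are rare}

Cut $U$ into cells of length $h=\lceil\varepsilon^{-1/2}\rceil$, and discard a remainder of length at most $h\le C\varepsilon n$. Call a cell \emph{calm} if $\Xi$ varies by at most $1$ over its good times. The cells that are not calm have expected total length at most $Ch\varepsilon n\le Cn\sqrt\varepsilon$.

Let $Q$ be a calm cell, and let $\Gamma$ be the supremum of the lengths of the subintervals of $Q$ with $\nu$-mass at most $1$. Call a good time $\sigma\in Q$ \emph{inner} if $Q$ contains good times $\tau<\sigma-\Gamma$ and $\tau'>\sigma+\Gamma$. The good times of $Q$ that are not inner have measure at most $2\Gamma$.

Let $\sigma$ be inner. By~\eqref{eq:Xi}, applied to the pairs $(\tau,\sigma)$ and $(\sigma,\tau')$, the intervals $(\max(\tau,g(\sigma)),\sigma]$ and $(\sigma,\min(\tau',g(\sigma))]$ have $\nu$-mass at most $1$. Hence $|g(\sigma)-\sigma|\le\Gamma$. By~\eqref{eq:XiS}, any two inner times satisfy $|S(\sigma)-S(\sigma')|\le1+C_1\varepsilon\nu(Q)+2\Gamma$. The good times in $Q$ therefore have measure at most
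\begin{equation}\label{eq:cell}
2\Gamma+\Big(\iint_{Q^2}\mathbf 1\big\{|S(t)-S(t')|\le1+C_1\varepsilon\nu(Q)+2\Gamma\big\}\,dt\,dt'\Big)^{1/2}.
\end{equation}

This quantity is defined for every cell and is at most $3h$. Disjoint unit intervals have $\nu$-mass greater than $1$ independently, with a fixed positive probability. Hence $\Gamma\le C\log h$ outside an event of probability $C/h$. By Markov's inequality, $\varepsilon\nu(Q)\le1$ outside an event of probability $\varepsilon h\le C/h$. By the Berry--Esseen theorem,
\[
\P\big[|S(t)-S(t')|\le C\log h\big]\le C'|t-t'|^{-1/2}\log h .
\]
So the expectation of~\eqref{eq:cell} is at most $Ch^{3/4}\sqrt{\log h}\le Ch\varepsilon^{1/9}$. Summing over the cells proves the first claim.

\subsection{Data-driven weights}

If $N$ and $N'$ are fitted with different penalties $p$ and $p'$, the right side of~\eqref{eq:mono} acquires the term $(p-p')(\hat\lambda')-(p-p')(\hat\lambda)$. In our units, the weight that~\cite{AGG} puts on a jump at $t$ is $\varphi(N((t,n]))$, where
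\[
\varphi(y)=c_1\sqrt{(x+\log m+\psi(y))\,y}+c_2\,(x+1+\log m+\psi(y)).
\]
Here $c_1$ and $c_2$ are numerical constants, and $\psi(y)=2\log\log\big(e\vee(\frac e2+\frac{3ey}{14(x+\log m)})\big)$. The positivity constraint is the same for all data sets. For $m\le n$, the function $\varphi$ is $C\sqrt{\log n/n}$-Lipschitz on $[cn,\infty)$.

At good times, the estimator has total variation at most $C$, and all its jumps stay at distance at least $cn$ from both ends of $[0,n]$. Outside an event of probability $e^{-cn}$, the counts that determine the weights of these jumps are all at least $cn$. The additional term in~\eqref{eq:sweep} is then at most $C\sqrt{\log n/n}\,D((\tau,\sigma])\le C\varepsilon D((\tau,\sigma])$. The rest of the proof is unchanged. \qed

\section{Proof of Theorem~\ref{thm4}}\label{sec:proof4}

We apply Proposition~\ref{prop} with $\ell=1$ and $\eta=\min(1,\bar\beta)/2$, which fixes $B$ and $T$. Let $\theta\in(0,1)$, $R\ge1$ and $r\ge1$ satisfy
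\begin{equation}\label{eq:Rr}
R+\sqrt{Rr}\,\log n=o(n^{\theta/2}).
\end{equation}
Given $p$, let $\cA_\sigma$ be the set of $\lambda\in\Lambda_m$ that have at most $r$ jumps and satisfy $p(\lambda)<\infty$ and $\norm{\lambda-\lambda_\sigma}^2\le R$. Put $\Psi(\sigma)=\inf_{\cA_\sigma}p$ and $\Phi(J)=\inf_J\Psi$, and choose $\sigma_J\in J$ with $\Psi(\sigma_J)\le\Phi(J)+1$.

\subsection{All levels are controlled}

By Bernstein's inequality and a union bound over integer endpoints, with probability tending to one we have $|M(I)|\le C(1+\sqrt{|I|})\log n$ for all intervals $I\subset[0,n]$. This event does not depend on $p$, and we work on it.

For $\lambda\in\cA_\sigma$, the function $\lambda-\lambda_\sigma$ has at most $r+L_0$ constant pieces. Since $\mu\ge1$, it is bounded by $\sqrt R+C$, and at most $2L_0$ of its pieces are shorter than $1$. Applying the Cauchy--Schwarz inequality to the other pieces, we get $|\int(\lambda-\lambda_\sigma)\,dM|\le C\sqrt{Rr}\log n$. Thus $|W_\sigma+\Psi(\sigma)|\le C\sqrt{Rr}\log n$ whenever $\cA_\sigma\ne\emptyset$.

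By Lemma~\ref{lem:vi} and~\eqref{eq:Rr}, if $\hat\lambda\in\cA_\tau$ then every level is controlled for $e=\hat\lambda-\lambda_\tau$. Now use Proposition~\ref{prop}, a union bound over $\cP_n$, and the inequality $\min(T,2y^2)\le\max(T,2)\min(1,y)$ for $y\ge0$. With probability tending to one, for all penalties in $\cP_n$,
\begin{equation}\label{eq:scales}
\hat L\le r\ \text{ and }\ \norm e^2\le R\quad\Longrightarrow\quad\sum_{k<K}\min(1,\bar X_k)\ge c_0(1-\theta)\log n,
\end{equation}
where $c_0=\bar\beta/(2\max(T,2))$.

\subsection{One piece covers few levels}

We have $\bar X_k\le b_k^{-1/2}\int_{J_{k+1}}|e|$, and the map $y\mapsto\min(1,y)$ is subadditive. We may therefore bound the sum in~\eqref{eq:scales} piece by piece. Let $e$ be constant on an interval $P$. Put $a_P=\norm{e\ind P}$ and $k_P=\log_B(|P|/b_0)$. Then
\[
b_k^{-1/2}\int_{J_{k+1}\cap P}|e|\le a_P\,\frac{\min(|P|,Bb_k)}{\sqrt{|P|\,b_k}}\le a_P\,B^{1-|k-k_P|/2}.
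\]
So $P$ contributes at most $C_B\log(2+a_P^2)$ to the sum, where $C_B$ depends only on $B$.

\medskip\noindent\emph{Proof of (a).}
The map $t\mapsto t\log(2+y/t)$ is increasing for each $y\geq0$. Hence (a) is trivial if $\hat L>\log n$ or $\norm e^2>n^{1/8}$. Otherwise, apply~\eqref{eq:scales} with $\theta=1/2$, $r=\log n$ and $R=n^{1/8}$. The function $e$ has at most $\hat L+L_0\le L_0(\hat L+1)$ pieces. By concavity of the logarithm,
\[
\frac{c_0}2\log n\le C_B\sum_P\log(2+a_P^2)\le C_BL_0(\hat L+1)\log\Big(2+\frac{\norm e^2}{\hat L+1}\Big).
\]

\medskip\noindent\emph{Proof of (b).}
Let $E$ be the set of points within distance $n^{1-\alpha}$ of a true change-point. Suppose that all jumps of $\hat\lambda$ lie in $E$ and that $\norm e^2\le R=n^{c\alpha}$, where $c\le1/4$. Since $\mu\ge1$, we have $\hat L\le r=3L_0n^{1-\alpha}$. Condition~\eqref{eq:Rr} holds with $\theta=1-\alpha/2$.

The set $E$ contributes at most $\sum_k(|E|R/b_k)^{1/2}\le Cn^{-\alpha/8}$ to the sum in~\eqref{eq:scales}. Its complement consists of $L_0$ intervals, on each of which $e$ is constant. Therefore
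\[
\frac{c_0\alpha}2\log n\le1+C_BL_0\log(2+n^{c\alpha}).
\]
This is impossible for large $n$ if $c<c_0/(2C_BL_0)$. \qed

\appendix

\section{Proof of Proposition~\ref{prop}}\label{app:prop}

In this appendix, $C$ depends only on $\beta_\pm$, and $C_B$ only on $\beta_\pm$ and $B$. We put $h_0=\lceil\log^2B\rceil$.

\subsection{One level}

Let $b\ge1$. Let $z_j^\pm$, for $1\le j\le B$, be independent variables distributed as $\pm s(P_\pm-\beta_\pm b)/\sqrt b$, where $P_\pm$ is Poisson with mean $\beta_\pm b$. Fix $\phi\in(-\infty,+\infty]^B$. If $\phi_i=+\infty$, put $G_i=+\infty$. Otherwise put $G_i=G_i^++G_i^-$, where $G_i^\pm$ is the minimum of $\norm x^2+u^2/h_0$ over $(x,u)\in\R^B\times\R$ subject to
\begin{equation}\label{eq:constraints}
\sum_{j=1}^h(z_j^\pm-x_j)\le\phi_{i\pm h}-\phi_i+u\qquad\text{for all }h\ge1\text{ with }1\le i\pm h\le B .
\end{equation}

\begin{lem}\label{lem:level}
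Let $\eta>0$. For every large enough $B$, there are $T$ and $b_*$ such that, for all $b\ge b_*$ and all $\phi$,
\[
\frac1B\sum_{i=1}^B\E\min(G_i,T)\ge(\bar\beta-\eta)\log B .
\]
\end{lem}

\begin{proof}
We first assume that $\phi$ is finite, with $\min_i\phi_i=0$, and we bound $\bar G=B^{-1}\sum_i\E G_i$ from below.

\emph{Size of the potential.} Suppose that $\phi_i>0$. Consider the constraint~\eqref{eq:constraints} that leads from $i$ to a minimizer of $\phi$, and let $S$ be the sum of the $z^\pm_j$ that appear in it. By the Cauchy--Schwarz inequality, $(\sum_{j\le h}x_j+u)^2\le2B(\norm x^2+u^2/h_0)$. Hence
\begin{equation}\label{eq:size}
G_i\ge\frac{(\phi_i+S)_+^2}{2B}.
\end{equation}
Jensen's inequality gives $\phi_i^2\le2B\,\E G_i$, and so $\norm\phi\le B\sqrt{2\bar G}$.

\emph{A dual bound.} Let $H=\lfloor B/\log B\rfloor$ and $H<i\le B-H$. Fix one side, and omit the sign from $z$ and $\beta$. Let $v^*$ be given by Lemma~\ref{lem:iso} for $z_1,\dots,z_H$. Put $v_j=v^*_{\max(j,h_0)}$ and $w_h=v_h-v_{h+1}\ge0$, with $v_{H+1}=0$. Multiplying~\eqref{eq:constraints} by $w_h$ and summing over $h\le H$ gives
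\[
\langle v,x\rangle+uv_1\ge\langle v,z\rangle-\sum_hw_h(\phi_{i\pm h}-\phi_i).
\]
Since $V_h=S_h$ whenever $w_h>0$, we have $\langle v,z\rangle=\langle v,v^*\rangle\ge\norm v^2$. Moreover, $\norm x^2+u^2/h_0\ge2\langle v,x\rangle+2uv_1-\norm v^2-h_0v_1^2$. It follows that
\begin{equation}\label{eq:dual}
G_i^\pm\ge\sum_{h_0<j\le H}(v_j^*)^2-2\sum_{h\le H}w_h(\phi_{i\pm h}-\phi_i).
\end{equation}
By Lemma~\ref{lem:iso}, $\sum_hh\,\E w_h=\sum_j\E v_j\le4\sqrt{\beta H}$. By the same lemma and the central limit theorem, for $b\ge b_*(B)$,
\[
\E\sum_{h_0<j\le H}(v_j^*)^2\ge\frac\beta2\log H-1-4\beta(1+\log h_0)\ge\frac\beta2\log B-C\log\log B .
\]

\emph{Cancellation.} For $i\in\mathbb Z$, let $q_i=\min\{1,(\min(i,B+1-i)-H)_+/H\}$. These weights vanish unless $H<i\le B-H$. They satisfy $\sum_iq_i\ge B-4H$ and $\sum_i(q_{i+1}-q_i)^2\le2/H$. For $h\le H$,
\[
\Big|\sum_iq_i(\phi_{i\pm h}-\phi_i)\Big|=\Big|\sum_i(q_{i\mp h}-q_i)\phi_i\Big|\le h\sqrt{2/H}\,\norm\phi\le2hB\sqrt{\bar G/H}.
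\]
Take expectations in~\eqref{eq:dual}, noting that $\E w_h$ does not depend on $i$. Multiply by $q_i/B$, and sum over $i$ and over both sides. Since $G_i\ge0$ and $q_i\le1$, we get
\[
\bar G\ge(1-4H/B)\big(\bar\beta\log B-C\log\log B\big)-C\sqrt{\bar G}.
\]
Therefore $\bar G\ge(\bar\beta-\eta/2)\log B$ when $B$ is large enough.

\emph{Truncation.} Let $\chi=\bar\beta\log B$ and $A^2=\max(16B^2\chi,8B\beta_-,8B\beta_+)$, and take $T\ge2B\chi$. If some $\phi_i$ is infinite, the average in the lemma is at least $T/B\ge\chi$. Otherwise we may normalize $\min_i\phi_i=0$. If some $\phi_i$ exceeds $A$, then~\eqref{eq:size} and Chebyshev's inequality show that $G_i\ge A^2/(8B)\ge2B\chi$ with probability at least $1/2$. The average is again at least $\chi$. In the remaining case, $(x,u)=(z^\pm,A)$ is feasible for every $i$. Then $\E G_i^2\le C_B$, so $\E(G_i-T)_+\le C_B/T\le1$ for $T$ large. The bound on $\bar G$ now proves the lemma.
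\end{proof}

\subsection{Summing over the levels}

Take $B$ large, and take $T$ from Lemma~\ref{lem:level} with $\eta/2$ in place of $\eta$. For large $n$ we have $b_0\ge b_*$.

\medskip\noindent\emph{The event $\Omega_\Phi$.}
Fix $k$. Number the children of $J_{k+1}$ from left to right as $J^1,\dots,J^B$, and let $i$ be the index of $J_k$. Put
\[
\phi_j=\frac{\Phi(J^j)}{\Delta\sqrt{b_k}},\qquad z_j^\pm=\pm\frac{s\,M(J^{i\pm j})}{\sqrt{b_k}},
\]
and let $G^{(k)}$ be the corresponding variable $G_i$. It involves only those $z_j^\pm$ whose blocks exist.

Let $\mathcal F_k$ be generated by $J_k$ and by the restriction of $N$ to the complement of $J_k$. Then $\mathcal F_{k+1}\subset\mathcal F_k$, and $G^{(k)}$ is $\mathcal F_k$-measurable. The law of $N$ outside $J_{k+1}$ does not depend on the position of $\tau$ inside $J_{k+1}$. So, given $\mathcal F_{k+1}$, the vector $\phi$ is fixed and $i$ is uniform, and given $i$ as well, the $z_j^\pm$ are distributed as in Lemma~\ref{lem:level}. Hence $\E[\min(G^{(k)},T)\mid\mathcal F_{k+1}]\ge(\bar\beta-\eta/2)\log B$. By the Azuma--Hoeffding inequality, the event
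\[
\Omega_\Phi=\Big\{\sum_{k<K}\min(G^{(k)},T)\ge K\big((\bar\beta-\eta/2)\log B-1\big)\Big\}
\]
has probability at least $1-e^{-2K/T^2}\ge1-n^{-\gamma}$.

\medskip\noindent\emph{The event $\Omega$.}
Let $Z_k$ be the supremum of $|M(I)|/\sqrt{b_k}$ over the intervals $I$ contained in a child of $J_{k+1}$. By Doob's exponential inequality, the supremum over one child has a uniformly sub-exponential tail. Thus $\E_\tau Z_k^4\le C\log^4B$.

For $k'<k$, the variable $Z_{k'}$ depends only on the restriction of $M$ to $J_{k'+1}$. Deleting that restriction changes $Z_k$ by at most $CB^{(k'+1-k)/2}$ in $L^4$, and makes it independent of $Z_{k'}$ given $\tau$. Hence $|\mathrm{Cov}_\tau(Z_k^2,Z_{k'}^2)|\le C_BB^{(k'-k)/2}$, and $\Var_\tau\sum_kZ_k^2\le C_BK$. By Chebyshev's inequality, $\Omega=\{\sum_kZ_k^2\le CK\log^2B\}$ has probability $1-O(1/K)$.

\medskip\noindent\emph{Controlled levels.}
Let level $k$ be controlled for $e$, and put $x_j^\pm=\pm s\,b_k^{-1/2}\int_{J^{i\pm j}}e$ when this block exists, and $x_j^\pm=0$ otherwise. Then $\norm{x^+}^2+\norm{x^-}^2\le X_k^2$. The function $\lambda_\sigma-\lambda_\tau$ equals $s\Delta\ind{(\tau,\sigma]}$ for $\sigma>\tau$, and $-s\Delta\ind{(\sigma,\tau]}$ for $\sigma<\tau$. For $\sigma\in J^{i\pm h}$, the interval between $\tau$ and $\sigma$ differs from $J^{i\pm1}\cup\dots\cup J^{i\pm h}$ by a subinterval of $J^i$ and a subinterval of $J^{i\pm h}$. Therefore
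\[
\Big|\frac{\rho_e(\sigma)}{\Delta\sqrt{b_k}}-\sum_{j=1}^h(z_j^\pm-x_j^\pm)\Big|\le2Z_k+2\bar X_k .
\]
By~\eqref{eq:controlled}, the vectors $x^\pm$ satisfy~\eqref{eq:constraints} with $u=(1+\sqrt\Delta)/\Delta+2Z_k+2\bar X_k$. If $B$ is large enough, we get
\[
\min(G^{(k)},T)\le\min\big(T,X_k^2+\eta\bar X_k^2\big)+\frac{C(1+Z_k^2)}{h_0}.
\]
On $\Omega$, the last terms add up to at most $CK$. At the levels that are not controlled, we use $\min(G^{(k)},T)\le T$. So, on $\Omega\cap\Omega_\Phi$, the left side in Proposition~\ref{prop} is at least $K((\bar\beta-\eta/2)\log B-C)$. For $B$ large, this is at least $(\bar\beta-3\eta/4)K\log B$. Since $K\log B\sim(1-\theta)\log n$, the proposition follows. \qed

\section{Proof of Theorem~\ref{thm5}}

Define $N(dt)=Y_{\lceil t\rceil}\,dt$ on $[0,n]$ and take $\mu=1$. Then~\eqref{eq:vi} and~\eqref{eq:mono} hold, and the change-points are the integers $\lfloor n\tau_\ell\rfloor$. We restrict all positions $\tau$, $\sigma$ and $\sigma_J$ to integers. For an interval $I$ with integer endpoints, $M(I)$ is centered Gaussian with variance $|I|$. All the moment and tail bounds used above remain valid, with $\beta_\pm$ replaced by $1$ wherever they denote variances. In particular $\bar\beta$ becomes $1$, and $\kappa$ becomes $L_0-1$. The remaining changes are as follows.

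In Proposition~\ref{prop}, replace $b_0$ by its integer part and $U$ by an interval with integer endpoints and length $b_0B^K$, starting at the integer nearest to the left end of $U$. The law of the change-point is within $o(1)$, in total variation, of the uniform law on the integers of this interval. This error is incurred once, and not for each penalty. The proof of Theorem~\ref{thm4} needs no other change.

In Theorem~\ref{thm1}, the law of $M$ no longer depends on $\tau$, so $\E_\tau W_\sigma=-\Psi(\sigma)$. We may take $A_k(\sigma)=0$ in Step~2, which was the only step that used $\mu\to\infty$. In Theorem~\ref{thm2}, no rounding is needed and $\E(S_h)_+^2=h/2$ exactly. Corollary~\ref{cor} follows as before.

In Theorem~\ref{thm3}, use the reflection coupling. Let $f_\pm$ be the density of $\mathcal N(\beta_\pm,1)$, where $\beta_->\beta_+$, and let $Y_i$ have density $f_+$. Put $Y_i'=Y_i$ with probability $\min(1,f_-(Y_i)/f_+(Y_i))$, and $Y'_i=\beta_-+\beta_+-Y_i$ otherwise. Then $Y_i'$ has density $f_-$. The variables $D_i=Y_i'-Y_i$ are i.i.d., nonnegative and not constant, with mean $\Delta$ and all moments finite. Let $D$ have density $D_i$ on $(i-1,i]$. The proof in Section~\ref{sec:proof3} used only that $N^\tau=N^u+D|_{(u,\tau]}$ has the right law, and that $D$ has these properties. It applies with integrals over times replaced by sums over integers, and with $2\Gamma+2$ in place of the first term of~\eqref{eq:cell}. \qed

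\end{document}
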